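\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting monochromatic products]{Counting monochromatic products by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arag\~ao, Chapman, Ortega and Souza proved that every $2$-colouring of $\{2,\dots,N\}$ has a colour class with at least $(1/(2\sqrt2)-o(1))N^{1/2}\log N$ solutions to $xy=z$, the constant being best possible.
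Their argument relies on the sum-product theorem.
We give a short proof that needs only the pigeonhole principle and the divisor bound, and a small variation of it finds the second-order term.
We also derive their lower bound for $r$ colours from two applications of Schur's theorem, without van der Waerden's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Once an equation is known to have a monochromatic solution in every finite colouring of the integers, one can ask how many it must have.
The oldest example is $x+y=z$.
By a theorem of Schur~\cite{Schur}, there is a least integer $S(r)$, the \emph{Schur number}, such that this equation has a monochromatic solution whenever $\{1,\dots,S(r)\}$ is $r$-coloured.
The first values are $S(1)=2$, $S(2)=5$ and $S(3)=14$.
The counting problem for two colours was solved by Robertson and Zeilberger~\cite{RZ} and by Schoen~\cite{Schoen}: in $\{1,\dots,N\}$ the minimum is $(1/11+o(1))N^2$.

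Prendiville raised the counting problem for $xy=z$ in $\{2,\dots,N\}$ at the 2022 British Combinatorial Conference.
Mattos, Mergoni Cecchelli and Parczyk~\cite{MMP} found $N^{1/3-o(1)}$ monochromatic solutions in every $2$-colouring.
Independently, Arag\~ao, Chapman, Ortega and Souza~\cite{ACOS} obtained the two theorems below, and the purpose of this note is to give simpler proofs of both.
The first allows any number of colours.

\begin{theorem}[{\cite[Theorem 1.1]{ACOS}}]
\label{thm:many}
Let $r\geq2$.
There is $c=c(r)>0$ such that, for all large $N$, every $r$-colouring of $\{2,\dots,N\}$ has at least $cN^{1/S(r-1)}$ monochromatic non-degenerate solutions to $xy=z$.
For $r\leq 4$ the exponent cannot be increased.
\end{theorem}

The proof in~\cite{ACOS} works in a grid of numbers $2^ja^i$, colours each $j$ by the pattern of colours in its column, and applies van der Waerden's theorem.
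We use a similar grid, but record the colour of $2^j$ as part of the pattern.
It is then enough to solve Schur's equation once in each coordinate.

For two colours the problem has an asymptotically exact answer, and this is our main concern.

\begin{theorem}[{\cite[Theorem 1.2]{ACOS}}]
\label{thm:two}
In every $2$-colouring of $\{2,\dots,N\}$, one of the colour classes contains at least
\[
  \Bigl(\frac1{2\sqrt2}-o(1)\Bigr)N^{1/2}\log N
\]
non-degenerate solutions to $xy=z$.
The constant $1/(2\sqrt2)$ is best possible.
\end{theorem}

The only earlier proof we know is the one in~\cite{ACOS}, which has three stages.
A stability theorem, proved by chasing colours through a nine-element configuration and separating several divisibility cases, shows that small numbers all have one colour.
Pairs of small numbers are then sorted into dyadic equivalence classes, with one exceptional set for each power of two.
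Finally, the exceptional sets are bounded using the sum-product theorem of Erd\H{o}s and Szemer\'edi~\cite{ES} and the divisor bound.

We owe this outline to~\cite{ACOS}, but carry it out with much less.
The first and third stages become two short applications of a single observation, Lemma~\ref{lem:key}, and there is only one exceptional set.
The second stage is replaced by a pigeonhole fact usually attributed to Erd\H{o}s (see~\cite{AZ}): a subset of $\{1,\dots,2t\}$ in which no element divides another has size at most $t$.
The observation itself occurs, with $\ell$ a power of two, in the last step of the proof in~\cite{ACOS}.
A related one, combined with the divisor bound, is used in~\cite{MMP}.

The simpler argument also gives more.
Changing only its last step, we obtain the next term of the asymptotic formula, which appears to be new.
Here $\gamma$ is Euler's constant.

\begin{theorem}
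\label{thm:second}
Let $X=(N/2)^{1/2}$ and $\eps>0$.
The minimum number of monochromatic solutions to $xy=z$ in a $2$-colouring of $\{2,\dots,N\}$ is
\[
  X\log X+(2\gamma-3)X+O_\eps\bigl(N^{1/4+\eps}\bigr).
\]
The lower bound holds for the non-degenerate solutions in a single colour class.
\end{theorem}

\subsection*{Notation}

Intervals consist of integers, and $[n]=\{1,\dots,n\}$.
A \emph{solution} is an ordered triple $(x,y,z)$ of elements of $[2,N]$ with $xy=z$.
It is \emph{non-degenerate} if its entries are distinct, that is, if $x\neq y$.
The \emph{odd part} of an integer is its largest odd divisor.
Asymptotic notation refers to $N\to\infty$ and is uniform in the colouring.

We write $\Delta$ for the largest number of divisors of an integer in $[N]$.
The \emph{divisor bound}~\cite[Theorem 315]{HW} states that $\Delta=N^{o(1)}$.
To recall why, note that if $n=\prod p^{e}$ has $d(n)$ divisors, then $d(n)/n^\eps=\prod(e+1)/p^{e\eps}$.
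A factor of this product is at most $1$ when $p^\eps\geq2$, and is $O_\eps(1)$ for the finitely many other primes.

\subsection*{Structure}

The lower bounds in Theorems~\ref{thm:many} and~\ref{thm:two} are proved in \S\ref{sec:many} and \S\ref{sec:two}, which are independent of each other.
The colourings that show their sharpness are recalled in \S\ref{sec:colourings}, completing both proofs.
Theorem~\ref{thm:second} is proved in \S\ref{sec:second}, and \S\ref{sec:remarks} contains some closing remarks.

\section{Products in any number of colours}
\label{sec:many}

Multiplying numbers of the form $2^ja^i$ amounts to adding the pairs $(j,i)$.
We first choose the exponents $j$, by the standard product-colouring device, and then the exponents $i$.
The saving of one colour comes from allowing $i=0$.

We use Schur's theorem in the following form: for each $q$ there is $W$ such that every $q$-colouring of $[W]$ has a monochromatic solution to $j_1+j_2=j_3$ with $j_1\neq j_2$.
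(Give each pair in $[W]$ the colour of its difference.
Ramsey's theorem provides $p_1<p_2<p_3<p_4$ with all six pairs of one colour.
Take $j_1=p_2-p_1$, and choose $j_2\neq j_1$ from $p_3-p_2$ and $p_4-p_2$.)

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:many}]
Let $\chi$ be the colouring, put $S=S(r-1)$, and take $W$ as above for $q=r^{S+1}$.
Fix an odd number $a$ with $3\leq a\leq(N/2^W)^{1/S}$, and colour each $j\in[W]$ by the vector
\[
  \bigl(\chi(2^j),\ \chi(2^ja),\ \dots,\ \chi(2^ja^S)\bigr).
\]
We obtain $j_1+j_2=j_3$, with $j_1\neq j_2$, all three receiving the same vector $(\xi_0,\dots,\xi_S)$.

There are indices $i_1+i_2=i_3$ in $[0,S]$ with $i_3\geq1$ and $\xi_{i_1}=\xi_{i_2}=\xi_{i_3}$.
Indeed, if $\xi_i=\xi_0$ for some $i\geq1$, take $i+0=i$.
If not, then $i\mapsto\xi_i$ is an $(r-1)$-colouring of $[S]$, and the definition of $S$ applies.
Thus
\[
  \bigl(2^{j_1}a^{i_1},\ 2^{j_2}a^{i_2},\ 2^{j_3}a^{i_3}\bigr)
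\]
is a monochromatic non-degenerate solution.
Its last entry has odd part $a^{i_3}$ with $i_3\in[S]$, so it arises from at most $S$ values of $a$.
For large $N$ there are at least $\frac13(N/2^W)^{1/S}$ choices of $a$, and we may take $c=2^{-W/S}/(3S)$.
\end{proof}

\section{The sharp bound for two colours}
\label{sec:two}

Fix a $2$-colouring of $[2,N]$, with $N$ large.
Put $X=(N/2)^{1/2}$, so that our target is $(1-o(1))X\log X$.
Let $Z$ be the set of all $z$ that occur as the product in a monochromatic solution $(x,y,z)$.
At most $N^{1/2}$ solutions are degenerate, so if $|Z|>3X\log X$ then some colour has at least $X\log X$ non-degenerate solutions.
We may therefore assume that
\begin{equation}
\label{eq:few}
  |Z|\leq3X\log X.
\end{equation}
Since $S(2)=5$, there is a monochromatic solution $uv=w$ in $\{2,4,8,16,32\}$.
Call its colour red, and the other colour blue.

\begin{lemma}
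\label{lem:key}
If $\ell$ is red, if $m$, $n$ and $\ell n$ are blue, and if $\ell mn\leq N$, then $mn\in Z$ or $\ell mn\in Z$.
\end{lemma}

\begin{proof}
If $mn$ is blue, then $(m,n,mn)$ is a blue solution.
If $\ell mn$ is blue, then so is $(m,\ell n,\ell mn)$.
Otherwise $(\ell,mn,\ell mn)$ is red.
\end{proof}

We apply this twice.
The first application shows that there are no small blue numbers.
Put $K=X/(250\log X)$.

\begin{lemma}
\label{lem:small}
Every integer in $[2,K]$ is red.
\end{lemma}

\begin{proof}
Let $m$ be blue, and let $2\leq a\leq N/(32m)$.
Two of the numbers $a$, $ua$, $wa$ have the same colour.
Write them as $n$ and $\ell n$, where $\ell\in\{u,v,w\}$ is red.
If they are red then $\ell n\in Z$, and if they are blue then Lemma~\ref{lem:key} applies.
Either way, $Z$ contains one of $ua$, $wa$, $ma$, $mua$, $mwa$.
An element of $Z$ arises in this way from at most five values of $a$, so
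\begin{equation}
\label{eq:stability}
  \frac{N}{32m}-2<5|Z|.
\end{equation}
As $N=2X^2$, it follows from \eqref{eq:few} that $m>K$.
\end{proof}

The second application shows that blue numbers up to $2X$ rarely divide one another.
Let $E$ be the set of blue $n$ that have a blue multiple in $(n,2X]$, and note that $E\subseteq[2,X]$.

\begin{lemma}
\label{lem:primitive}
We have $|E|\leq X^{1/2+o(1)}$.
\end{lemma}

\begin{proof}
Let $m,n\in E$, and choose $\ell\geq2$ such that $\ell n\leq2X$ is blue.
By Lemma~\ref{lem:small} we have $n>K$, so $\ell<2X/K\leq K$ and $\ell$ is red.
Moreover $\ell mn\leq2X^2=N$.
By Lemma~\ref{lem:key}, some element of $Z$ is divisible by both $m$ and $n$.
Hence $|E|^2\leq|Z|\Delta^2\leq X^{1+o(1)}$.
\end{proof}

It follows that, apart from elements of $E$, at most half of the multiples of a given number up to $2X$ can be blue.
The red ones supply the solutions we want.

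\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two}]
Fix an integer $y$ with $2X/K\leq y\leq K$, and put $t=\lfloor X/y\rfloor$.
By Lemma~\ref{lem:small}, both $y$ and every element of $[2,2t]$ are red.
Consider the $x\in[2t]$ for which $xy$ is blue and not in $E$.
Since $2ty\leq2X$, the definition of $E$ shows that none of them divides another.
Their odd parts are therefore distinct, so there are at most $t$ of them.

Remove these from $[2t]$, together with $1$ and $y$.
At least $t-2>X/y-3$ values of $x$ remain, and for each of them either $(x,y,xy)$ is a red non-degenerate solution or $xy\in E$.
In total, at most $|E|\Delta\leq X^{1/2+o(1)}$ pairs $(x,y)$ have $xy\in E$.
Summing over $y$, we find at least
\[
  \sum_{2X/K\leq y\leq K}\Bigl(\frac Xy-3\Bigr)-|E|\Delta
  =X\log\frac{K^2}{2X}+O(X)=(1-o(1))X\log X
\]
red non-degenerate solutions, as required.
\end{proof}

\section{Colourings with few products}
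\label{sec:colourings}

For completeness we check the matching constructions, which are taken from~\cite{ACOS}.
Let $T(Y)$ be the number of pairs of integers $x,y\geq2$ with $xy\leq Y$.
Summing over $x$ gives $T(Y)=Y\log Y+O(Y)$.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:two}]
Colour $(X,N/2]$ blue and the rest of $[2,N]$ red.
A product of two blue numbers exceeds $X^2=N/2$, so no solution is blue.
In a red solution both factors are at most $N/2$, hence at most $X$.
Their product is then at most $N/2$, hence also at most $X$.
So there are exactly $T(X)=(1/(2\sqrt2)+o(1))N^{1/2}\log N$ monochromatic solutions.
\end{proof}

The second construction, which also appears in~\cite{MMP}, uses strongly sum-free sets in the sense of Abbott and Hanson~\cite{AH}.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:many}]
Let $2\leq r\leq4$, $S=S(r-1)$ and $L=N^{1/S}$.
The first $r-1$ of the sets
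\[
  \{1,4,10,13\},\qquad\{2,3,11,12\},\qquad\{5,6,7,8,9\}
\]
cover $[S-1]$, and none of them contains $i$, $j$ and one of $i+j$, $i+j+1$.
For $i\in[S-1]$, colour the block $(L^i,L^{i+1}]$ according to the set containing $i$, and give $[2,L]$ the remaining colour.
If $x$ and $y$ lie in blocks $i$ and $j$, and $xy\leq N$, then $xy$ lies in block $i+j$ or $i+j+1$.
Thus the only monochromatic solutions are the $T(L)=O(N^{1/S}\log N)$ solutions in $[2,L]$.
\end{proof}

\section{The second-order term}
\label{sec:second}

Dirichlet's estimate~\cite[Theorem 320]{HW} says that there are $X\log X+(2\gamma-1)X+O(X^{1/2})$ pairs of positive integers with product at most $X$.
Removing those that contain $1$ gives
\[
  T(X)=X\log X+(2\gamma-3)X+O(X^{1/2}).
\]
The first colouring of \S\ref{sec:colourings} therefore gives the upper bound in Theorem~\ref{thm:second}.
For the lower bound, we turn almost every pair counted by $T(X)$ into a red solution, doubling one factor when necessary.

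\begin{proof}[Proof of Theorem~\ref{thm:second}]
We keep the notation of \S\ref{sec:two}.
As $T(X)\leq X\log X$, we may again assume \eqref{eq:few}, so Lemmas~\ref{lem:small} and~\ref{lem:primitive} hold.
For $n\in[2,X]$, put
\[
  \phi(n)=\begin{cases}
    2n&\text{if $n$ has a blue divisor (possibly $n$ itself),}\\
    n&\text{otherwise.}
  \end{cases}
\]
Having a blue divisor is inherited by multiples.
Hence $\phi$ is injective, and $\phi(xy)/\phi(y)$ is always $x$ or $2x$.
Also, if $n$ has no divisor in $E$, then $\phi(n)$ is red.
This is clear when $\phi(n)=n$.
In the other case $\phi(n)\leq2X$ is a proper multiple of a blue number outside $E$.

From the pairs $(x,y)$ counted by $T(X)$, discard those for which
\begin{enumerate}
\item $xy$ has a divisor in $E$, or
\item $x$ and $y$ have the same odd part, or
\item the odd parts of $x$ and $y$ are both at most $2X/K$.
\end{enumerate}
Every element of $E$ exceeds $K$, so at most $|E|\Delta X/K$ pairs satisfy (i).
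There are $O(X^{1/2}\log^2X)$ pairs satisfying (ii), and $O(\log^4X)$ satisfying (iii).
So at least $T(X)-X^{1/2+o(1)}$ pairs remain.
By symmetry, $y$ has the larger odd part in exactly half of them.

Send each pair in this half to the solution
\[
  \bigl(\phi(xy)/\phi(y),\ \phi(y),\ \phi(xy)\bigr).
\]
The last two entries are red because (i) fails.
Since (iii) fails we have $y>2X/K$, so $2x<K$ and the first entry is red as well.
Different pairs give different solutions, as $\phi$ is injective.
In each of these solutions the second entry has a larger odd part than the first.
They are therefore non-degenerate, and exchanging the first two entries produces equally many new ones.
This gives at least $T(X)-X^{1/2+o(1)}$ red non-degenerate solutions.
\end{proof}

\section{Remarks and open questions}
\label{sec:remarks}

\subsection{Stability}

Inequality \eqref{eq:stability} does not depend on the assumption \eqref{eq:few}.
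It shows that if a $2$-colouring has $M$ monochromatic solutions, then $[2,N/(160M+64)]$ is monochromatic.
This recovers the stability theorem~\cite[Theorem 1.3]{ACOS} only up to a constant factor: there the interval is $[2,N/(16M)]$.
The constant plays no part in Theorems~\ref{thm:two} and~\ref{thm:second}.

\subsection{The error term}

The exponent $1/4$ in Theorem~\ref{thm:second} comes from Lemma~\ref{lem:primitive}, from the pairs with equal odd parts, and from the estimate for $T(X)$.
We do not know how close $T(X)$ itself is to the minimum.

\begin{question}
Does every $2$-colouring of $[2,N]$ have at least $T\bigl((N/2)^{1/2}\bigr)-N^{o(1)}$ monochromatic solutions to $xy=z$?
\end{question}

\end{document}
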